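\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\Bbbk}
\newcommand{\D}{\mathrm{D}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\so}{\mathcal{O}}
\newcommand{\s}[1]{\mathcal{#1}}
\newcommand{\ms}[1]{\mathsf{#1}}
\newcommand{\iso}{\cong}
\newcommand{\too}{\longrightarrow}
\newcommand{\Gp}{\Gamma_{\ge0}}
\newcommand{\lot}{\otimes^{\mathbf{L}}}
\newcommand{\cone}[1]{\mathsf{C}\!\left(#1\right)}
\newcommand{\mc}[1]{\mathsf{MC}\!\left(#1\right)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\spec}{Spec}

\begin{document}

\title[Derived autoequivalences and graded modules]{Derived autoequivalences and \\ truncated graded modules}
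\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an anti-canonical hypersurface in a weighted projective stack
whose weights add up to $\w$, and let $\ms G$ be the twist along $\so_X$
followed by tensor product with $\so_X(1)$. We give a short proof of the
theorem of Canonaco and Karp that $\ms G^{\w}\iso(-)[2]$ on $\D^b(X)$. On
non-negatively graded modules $\ms G$ becomes a left inverse of the degree
shift $M\mapsto M(-1)$, and the $\w$-th power of this left inverse turns the
classical hypersurface operator $M\to M(-\w)[2]$ into the required
isomorphism. The argument is valid over any field, and $X$ may be singular.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The derived category of a Calabi-Yau variety has autoequivalences that do not
come from its automorphisms, line bundles or shifts, and mirror symmetry
predicts relations among them. The best known of these relations concerns
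hypersurfaces in weighted projective spaces. The purpose of this note is to
prove it using only basic homological algebra and the cohomology of line
bundles. We give the statement first, and then turn to its history.

Let $\K$ be a field and let $S=\K[x_0,\dots,x_n]$ be graded by
$\deg x_i=\w_i>0$. Put $\w=\w_0+\dots+\w_n$, and let
$\PP=[(\spec S\smallsetminus\{0\})/\mathbb{G}_m]$ be the weighted projective
stack. A non-zero element $f\in S$ of degree $\w$ defines an anti-canonical
hypersurface $\iota\colon X\hookrightarrow\PP$, with coordinate ring
$A=S/(f)$. On the bounded derived category $\D^b(X)$ of coherent sheaves
consider the functors
\begin{equation}\label{e:LK}
\ms L(\s F)=\s F\otimes\so_X(1),\qquad
\ms K(\s F)=\cone{\R\!\Hom_X(\so_X,\s F)\otimes_\K\so_X\too\s F}.
\end{equation}
The second is the twist functor of Seidel and Thomas. As in \cite{ST}, the
cone is made functorial by taking the mapping cone of the evaluation map on an
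injective resolution of $\s F$. By \cite[Lemma 3.2]{ST} this agrees with the
Fourier-Mukai functor used in \cite{CK}. The following result is
\cite[Theorem 1.1]{CK}, where $X$ is assumed to be smooth.

\begin{thm}\label{t:main}
Let $X\subset\PP$ be any hypersurface of degree $\w$, and let
$\ms G=\ms L\circ\ms K$. Then the following endofunctors of $\D^b(X)$ are
isomorphic:
\[
\ms G^{\w}\iso(-)[2].
\]
\end{thm}

The statement originates in Kontsevich's proposal that $\ms L$ and $\ms K$ are
the monodromies around the large radius point and the conifold point of the
K\"ahler moduli space. Their product is then the monodromy around an orbifold
point of order $\w$; see the introduction of \cite{CK}. The case of the quintic
was worked out by Aspinwall \cite[\S7.1.4]{A}, and that of hypersurfaces in
ordinary projective space by Kuznetsov \cite[\S4]{Ku1}.

The proofs known to us are of two kinds. Those of the first kind build
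$\ms G^{\w}$ one twist at a time, and identify each partial composition with a
cone constructed from the ambient space. This is done with a resolution of the
diagonal in \cite{CK} and \cite{C2}; a recent argument with kernels for the
quintic is in the appendix of \cite{OAI}. In its abstract form the method is
the factorization of the twist of a spherical functor along a semiorthogonal
decomposition \cite[Theorem 11]{AA}, \cite{HS}; see also \cite{Ku2,KP}. It has
three ingredients: a set of generators of $\D^b(\PP)$, the triangle
$\s F(-\w)[1]\to\mathbf{L}\iota^*\iota_*\s F\to\s F$, and the inductive
comparison of cones. Most of the work lies in the last one, because the
morphisms have to be matched at each step, on kernels or in an enhancement.

Proofs of the second kind go through Orlov's equivalence between $\D^b(X)$ and
the graded singularity category of $A$, which rests on Gorenstein duality, and
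through the further equivalence with graded matrix factorizations \cite{O}.
Keller, Murfet and Van den Bergh \cite[\S5.2]{KMV} computed what the degree
shift becomes under the first equivalence. Ballard, Favero and Katzarkov
\cite[Proposition 5.8 and Remark 5.12]{BFK} obtained the relation by combining
such a computation with the identity $(\w)\iso[2]$ for matrix factorizations.

Our proof needs neither the comparison of cones nor these equivalences. On
complexes of non-negatively graded $A$-modules, $\ms G$ is represented by an
explicit functor $\ms T$ for which the identities
\[
\ms T(M(-1))=M,\qquad \ms T(A)\iso0
\]
hold by inspection. We take for $M$ the complex of sections of $\s F$ and apply
$\ms T^{\w}$ to the single triangle
\[
A\lot_SM\too M\too M(-\w)[2].
\]
The first term is built from $A,A(-1),\dots,A(1-\w)$, so it becomes zero. The
second becomes the complex of sections of $\ms G^{\w}(\s F)$, and the third
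becomes $M[2]$.

The closest earlier works are \cite{KMV} and \cite{BFK}. The use of truncated
modules of sections is taken from \cite{O}. The cone defining $\ms T$, and in
substance Proposition~\ref{p:lift}, appear in \cite{KMV} as consequences of
Orlov's decompositions; here that proposition is checked directly, as an
equality of complexes. The triangle is the module version of the one recalled
above, and is due to Gulliksen \cite{G}; we construct it as in \cite[\S5]{BG}.
What we have not found in the literature is the step of applying $\ms T^{\w}$
to this triangle, which is what makes the rest of the machinery unnecessary.
All of these ingredients are proved below. We quote only the basic facts on
sheaves and graded modules listed at the start of Section~\ref{s:prelim}.

\subsubsection*{\bf Notation}
Lower indices refer to the internal grading of a module, so that
$M(l)_j=M_{l+j}$ and $M_{\ge1}=\bigoplus_{j\ge1}M_j$. These operations are
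applied to complexes term by term; in particular, if $M$ is a complex of graded
modules, then $M_0$ is a complex of vector spaces. The cohomological shift is
$[1]$. We write $\mc{u}$ for the mapping cone of a morphism of complexes $u$,
and $\cone{u}$ for a cone in a triangulated category. We abbreviate
$\so_\PP(j)$ to $\so(j)$.

\tableofcontents

\section{Preliminaries on graded modules}\label{s:prelim}

Let $(Y,B)$ stand for either $(\PP,S)$ or $(X,A)$. We regard $\D^b(Y)$ as the
full subcategory of the bounded below derived category of quasi-coherent
sheaves consisting of the complexes with bounded coherent cohomology. We denote
by $\D(B)$ the bounded below derived category of graded $B$-modules
\emph{which vanish in negative degrees}; the modules need not be finitely
generated. The left exact functor
\[
\Gp(\s F)=\bigoplus_{j\ge0}H^0(Y,\s F(j))
\]
has a right derived functor $\R\Gp\colon\D^b(Y)\to\D(B)$.

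We use Serre's description of sheaves by graded modules, which holds for
weighted projective stacks just as for projective spaces (see \cite[\S2]{AKO}
or \cite{C1}). Sheafification $M\mapsto M^\sim$ is exact, every coherent sheaf
comes from a finitely generated module, and $\Gp(\s F)^\sim\iso\s F$ naturally
in the quasi-coherent sheaf $\s F$. Applied to an injective resolution, the last
fact gives a natural isomorphism
\begin{equation}\label{e:serre}
(\R\Gp\s F)^\sim\iso\s F\qquad\text{for $\s F\in\D^b(Y)$.}
\end{equation}
Cohomology is computed by the \v Cech complex of the open sets $x_i\ne0$. It
commutes with direct sums and with $\iota_*$, and
\begin{equation}\label{e:cohP}
H^0(\PP,\so(j))=S_j,\qquad H^{>0}(\PP,\so(j))=0\qquad\text{for $j>-\w$.}
\end{equation}
The exact sequence $0\to\so(j-\w)\xrightarrow{f}\so(j)\to\iota_*\so_X(j)\to0$
then yields
\begin{equation}\label{e:cohX}
H^0(X,\so_X(j))=A_j,\qquad H^{>0}(X,\so_X(j))=0\qquad\text{for $j>0$.}
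\end{equation}

The next two lemmas are well known.

\begin{lemma}\label{l:gen}
Any $\w$ consecutive line bundles $\so(j)$ generate $\D^b(\PP)$ as a
triangulated category.
\end{lemma}

\begin{proof}
The Koszul complex of $x_0,\dots,x_n$ is exact on $\PP$. Its end terms are
$\so(-\w)$ and $\so$, and its other terms are sums of sheaves $\so(-l)$ with
$0<l<\w$. Twisting it, we see that a triangulated subcategory containing $\w$
consecutive line bundles contains the next one on either side, hence every
$\so(j)$. By Hilbert's syzygy theorem, each coherent sheaf has a finite
resolution by finite sums of these.
\end{proof}

The $S$-module $A$ has the free resolution $S(-\w)\xrightarrow{f}S$. So there
is an exact functor $A\lot_S-\colon\D(S)\to\D(A)$, and it can be computed term
by term on any complex on which $f$ acts injectively.

\begin{lemma}\label{l:chi}
For $M\in\D(A)$ there is a morphism $\chi_M\colon M\to M(-\w)[2]$, natural in
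$M$, such that $\cone{\chi_M}\iso(A\lot_SM)[1]$.
\end{lemma}

\begin{proof}
Let $Q=S\otimes_\K M$, with $S$ acting on the first factor, and let $N$ be the
kernel of the multiplication map $Q\to M$. Then $f$ acts injectively on $Q$ and
$N$, and as zero on $M$. The snake lemma for multiplication by $f$ on
$0\to N\to Q\to M\to0$ gives an exact sequence of complexes of $A$-modules
\[
0\too M(-\w)\too N/fN\overset{u}{\too}Q/fQ\too M\too0.
\]
The complex $\mc{N\to Q}$ is quasi-isomorphic to $M$ and $f$ acts injectively
on it, so $\mc{u}\iso A\lot_SM$. Moreover $(\ker u)[1]=M(-\w)[1]$ is a
subcomplex of $\mc{u}$, and the quotient $\mc{\im u\hookrightarrow Q/fQ}$ maps
quasi-isomorphically onto $\coker u=M$. We obtain a distinguished triangle
\[
M(-\w)[1]\too A\lot_SM\too M\overset{\chi_M}{\too}M(-\w)[2].
\]
The whole construction is functorial for morphisms of complexes. Since every
morphism of $\D(A)$ is a composition of such morphisms and inverses of
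quasi-isomorphisms, $\chi$ is natural on $\D(A)$.
\end{proof}

\section{A vanishing result for weighted projective spaces}\label{s:van}

For a complex $M$ of non-negatively graded $A$-modules we define
\begin{equation}\label{e:T}
\ms T(M):=\mc{M_0\otimes_\K A_{\ge1}\too M_{\ge1}}(1),
\end{equation}
where the map is multiplication. This is again a complex of non-negatively
graded $A$-modules. Being the mapping cone of a natural transformation between
two exact functors on modules, $\ms T$ preserves quasi-isomorphisms and defines
an exact functor $\ms T\colon\D(A)\to\D(A)$. It satisfies
\begin{equation}\label{e:rules}
\ms T(M(-1))=M,\qquad\ms T(A)\iso0.
\end{equation}
The first formula is an equality of functors: as $M_{-1}=0$, we have
$M(-1)_0=0$ and $M(-1)_{\ge1}=M(-1)$. The second holds because for $M=A$ the
map in \eqref{e:T} is the identity of $A_{\ge1}$.

\begin{prop}\label{p:van}
$\ms T^{\w}(A\lot_S\R\Gp\s E)\iso0$ for every $\s E\in\D^b(\PP)$.
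\end{prop}

\begin{proof}
The left hand side is an exact functor of $\s E$, so by Lemma~\ref{l:gen} we
may assume that $\s E=\so(-l)$ with $0\le l<\w$. In this case
$\R\Gp\s E\iso\bigoplus_{j\ge0}S_{j-l}=S(-l)$ by \eqref{e:cohP}, and
\eqref{e:rules} gives
\[
\ms T^{\w}(A(-l))=\ms T^{\w-l}(A)\iso0.\qedhere
\]
\end{proof}

\section{Proof of the theorem}\label{s:proof}

It remains to express $\ms G$ in terms of graded modules.

\begin{prop}\label{p:lift}
The functors $\R\Gp\circ\ms G$ and $\ms T\circ\R\Gp$ from $\D^b(X)$ to $\D(A)$
are isomorphic.
\end{prop}

We first explain why this implies the theorem.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\s F\in\D^b(X)$ and $M=\R\Gp\s F$. As a complex of $S$-modules, $M$ is
isomorphic to $\R\Gp(\iota_*\s F)$. By Lemma~\ref{l:chi} and
Proposition~\ref{p:van}, the cone of $\ms T^{\w}(\chi_M)$ is therefore zero.
Together with Proposition~\ref{p:lift} and \eqref{e:rules}, this gives
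isomorphisms
\[
\R\Gp(\ms G^{\w}\s F)\iso\ms T^{\w}(M)
\xrightarrow{\ \ms T^{\w}(\chi_M)\ }\ms T^{\w}(M(-\w)[2])\iso M[2],
\]
all natural in $\s F$. Sheafifying and using \eqref{e:serre}, we get a natural
isomorphism $\ms G^{\w}(\s F)\iso\s F[2]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:lift}]
Represent $\s F\in\D^b(X)$ by a bounded below complex $\s I$ of injective
quasi-coherent sheaves. Then $M=\Gp(\s I)$ represents $\R\Gp\s F$, and
$M_0=\Hom_X(\so_X,\s I)$. By \eqref{e:LK}, $\ms G(\s F)$ is the complex
\[
\s J=\mc{M_0\otimes_\K\so_X(1)\too\s I(1)}.
\]
The terms of $\s I(1)$ are injective, and $\Gp(\s I(1))=M_{\ge1}(1)$. By
\eqref{e:cohX}, the sheaf $\so_X(1)$ is $\Gp$-acyclic and
$\Gp(\so_X(1))=A_{\ge1}(1)$. As cohomology commutes with direct sums, all the
terms of $\s J$ are $\Gp$-acyclic. Hence the canonical morphism
$\Gp(\s J)\to\R\Gp(\s J)$ is an isomorphism. The evaluation map induces
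multiplication on sections, so that
\[
\Gp(\s J)=\mc{M_0\otimes_\K A_{\ge1}(1)\too M_{\ge1}(1)}=\ms T(M).
\]
These identifications commute with morphisms of complexes $\s I\to\s I'$, and
every morphism of $\D^b(X)$ is represented by one.
\end{proof}

\begin{remark}\label{r:fano}
The same argument gives the relation for Fano hypersurfaces found in
\cite[Lemma 4.2]{Ku1} and in the final remark of \cite{CK}. Suppose that $f$
has degree $d$ with $0<d<\w$, and let $\mathfrak D\subset\D^b(X)$ be the full
subcategory of those $\s F$ with $\R\Gamma(X,\s F(-i))=0$ for $0<i\le\w-d$.
Then $\ms G$ preserves $\mathfrak D$, and
\[
(\ms G|_{\mathfrak D})^{d}\iso(-)[2].
\]

Indeed, \eqref{e:cohX} now holds for all $j>d-\w$, so
Proposition~\ref{p:lift} is unchanged, and Lemma~\ref{l:chi} holds with $d$ in
place of $\w$. Let $\s F\in\mathfrak D$. For $0<i\le\w-d$, the complex
$\R\Gamma(X,\ms G(\s F)(-i))$ is the cone of
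\[
\R\Gamma(X,\s F)\otimes_\K A_{1-i}\too\R\Gamma(X,\s F(1-i)).
\]
This map is the identity if $i=1$, and both of its terms vanish if $i>1$. Thus
$\ms G(\s F)\in\mathfrak D$.

Next consider the triangulated subcategories
$\mathfrak A=\langle\so(1-d),\dots,\so\rangle$ and
$\mathfrak B=\langle\so(1),\dots,\so(\w-d)\rangle$. They generate $\D^b(\PP)$
by Lemma~\ref{l:gen}, and $\Hom(\mathfrak B,\mathfrak A)=0$ by \eqref{e:cohP}.
So there is a distinguished triangle $\s E'\to\iota_*\s F\to\s E''\to\s E'[1]$
with $\s E'\in\mathfrak B$ and $\s E''\in\mathfrak A$. Neither $\iota_*\s F$
nor $\s E''[-1]$ receives a non-zero morphism from $\mathfrak B$, whence
$\Hom(\s E',\s E')=0$ and $\iota_*\s F\in\mathfrak A$. The proof of
Proposition~\ref{p:van} shows that $\ms T^d(A\lot_S\R\Gp\s E)\iso0$ for all
$\s E\in\mathfrak A$. The proof of Theorem~\ref{t:main} now applies to $\s F$
with $d$ in place of $\w$.
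\end{remark}

\end{document}
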